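\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\setO}{\mathcal{O}}
\newcommand{\setP}{\mathcal{P}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A short proof of Tuna's conditions for synchronizability of coupled linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical continuous-time linear systems, coupled through their outputs
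over a fixed directed graph, are considered. A theorem of Tuna lists
four conditions under which a single linear feedback law synchronizes a
whole class of such arrays, and four under which no such law need
exist. A short self-contained proof of all eight statements is given.
The two substantial existence statements are shown to follow from one
inequality for an eigenvector, without a Riccati equation, an
invariance principle, or a passage to an observable subsystem. The four
nonexistence statements are all read off one array of two systems.
\end{abstract}

\section{Introduction}

A feedback law meant to synchronize an array of systems often has to be
chosen before the network is known. The smallest instance is the
Luenberger observer, an array of two systems in which one listens to
the other. If the link between them has weight $\varepsilon$, their
difference obeys
\[
\dot e=(A-\varepsilon LC)e\,.
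\]
For known $\varepsilon>0$, a suitable gain $L$ exists exactly when
$(C,A)$ is detectable. In a larger array, $-\varepsilon$ is replaced by
the nonzero eigenvalues of the coupling matrix. These are unknown and
may be complex, and one gain must serve all of them. Tuna
\cite[Theorem~1]{tuna} gave an eight-item account of when this is
possible, restated below as Theorem~\ref{thm:main}.

Three of the eight items carry the difficulty. Item~(b) concerns
neutrally stable systems on arbitrary connected graphs. It is proved in
\cite{tuna} by splitting $A$ into a marginal and a stable block,
applying LaSalle's principle to the array of marginal blocks, and
estimating the effect of the stable blocks. Li, Duan, and Chen
\cite{ldc-c,ldc-d} shortened this, in continuous and in discrete time,
by first decoupling the array into modes. They keep the splitting and
treat the marginal block with a Lyapunov theorem for observable pairs.
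Passivity gives another approach \cite{scardovi,liu}. Item~(d) concerns
detectable systems under strong coupling. Its usual proofs rest on the
solvability of a Riccati equation \cite{tuna,tuna-lqr} or of a linear
matrix inequality \cite{ldch}. Item~(f) says that detectability is not
enough for critically unstable systems. It is proved in \cite{tuna} by
estimating the roots of a complex quadratic for double integrators on
long directed rings. Related stability criteria appear in
\cite{yu,tegling}.

The proof given here replaces these arguments by two observations.
\begin{itemize}
\item Items (b) and (d) are cases of one statement,
Proposition~\ref{prop:gain}, which is proved by multiplying an
eigenvector equation by a quadratic form. The form may be singular, so
the unobservable part of the system never has to be removed. In both
cases the form is written down directly.
\item Items (e)--(h) are all statements about the observer equation
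above. In particular, (f) needs only two systems and a real cubic.
\end{itemize}
Beyond elementary linear algebra we use the Jordan form, Gershgorin's
discs, and the fact that all solutions of $\dot x=Mx$ decay exactly when
$M$ is Hurwitz. The gains are explicit, and the limit trajectory found
in \cite{tuna} is recovered.

The ingredients are known, and our contribution is the way they are
combined. Decoupling into modes is standard \cite{wu,pecora,fax}. The
eigenvector computation is the classical one from Lyapunov theory, and
its hypothesis, in the form used for (b), is the passivity condition of
\cite{scardovi,liu}. Stabilization by a finite-horizon Gramian is
Kleinman's method \cite{kleinman}, and singular Gramians were handled
through generalized inverses in \cite{sandell,armstrong}. The
instability of weakly coupled integrators of order three or more is
described by Tegling, Bamieh, and Sandberg \cite{tegling}, and our
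example for (f) is the smallest instance of it.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem}
states the theorem. The existence statements are proved in
Section~\ref{sec:positive} and the nonexistence statements in
Section~\ref{sec:negative}. Section~\ref{sec:dual} carries the result
over to the dual problem.

\section{Notation and definitions}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $M^{H}$ for the conjugate
transpose, $e_i$ for the $i$th unit vector, and $\one$ for the vector of
ones. For real symmetric matrices, $M\preceq N$ means that $N-M$ is
positive semidefinite. In that case $v^{H}Mv\leq v^{H}Nv$ holds for
complex $v$ as well.

A square matrix is \emph{Hurwitz} when its spectrum lies in the open
left half-plane. It is \emph{neutrally stable} when its spectrum lies in
the closed left half-plane and its Jordan blocks on the imaginary axis
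are $1\times1$. A pair $(C,A)$, with $C\in\Real^{m\times n}$ and
$A\in\Real^{n\times n}$, is \emph{detectable} when $Ce^{At}x\equiv0$ on
$t\geq0$ forces $e^{At}x\to0$. Applied to the real and imaginary parts
of an eigenvector $v\neq0$, this gives
\begin{equation}\label{eqn:detect}
Av=sv,\quad Cv=0\quad\Longrightarrow\quad\re s<0\,.
\end{equation}
We use detectability only through \eqref{eqn:detect}.

An \emph{interconnection} is a matrix
$\Gamma=[\gamma_{ij}]\in\Real^{p\times p}$, of any size $p$, with
nonnegative off-diagonal entries and $\Gamma\one=0$. Its graph has an
edge from $i$ to $j$ when $\gamma_{ij}>0$. We call $\Gamma$
\emph{connected} when some node, called a root, can be reached from all
the others. The following fact is well known \cite{ren}, and we include
its proof for completeness.

\begin{fact}\label{fact:spectrum}
If $\Gamma$ is connected, then zero is an algebraically simple
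eigenvalue and all other eigenvalues have negative real part. There is
a vector $r\in\Real^p$ with $\Gamma^{T}r=0$ and $\one^{T}r=1$.
\end{fact}

\begin{proof}
Each Gershgorin disc has center $\gamma_{ii}\leq0$ and radius
$|\gamma_{ii}|$, so nonzero eigenvalues have negative real part. Let $w$
be real with $\Gamma w=c\one$, that is,
$\sum_j\gamma_{ij}(w_j-w_i)=c$ for all $i$. A largest entry of $w$ gives
$c\leq0$ and a smallest gives $c\geq0$, so $c=0$. Every edge leaving a
largest entry then ends at a largest entry, and likewise for smallest
entries. The entry at a root is thus both largest and smallest, and $w$
is constant. Hence $\ker\Gamma=\spn\{\one\}$ and
$\one\notin\range\Gamma$, which gives the remaining claims.
\end{proof}

Following \cite{tuna}, let $\setP$ be the set of all real pairs $(C,A)$
of compatible sizes, with the subsets
\begin{itemize}
\item $\A_{\rm H}$, where $A$ is Hurwitz;
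\item $\A_{\rm N}$, where $A$ is neutrally stable;
\item $\A_{\rm J}$, where the spectrum of $A$ lies in the closed left
half-plane;
\item $\setO_{\rm F}$, where $\ker C=\{0\}$;
\item $\setO_{\rm P}$, where $(C,A)$ is detectable.
\end{itemize}
Let $\G_{\geq0}$ consist of all interconnections and $\G_{>0}$ of the
connected ones. For $\delta>0$, let $\G_{\geq\delta}$ consist of the
connected ones whose nonzero eigenvalues satisfy
$\re\lambda\leq-\delta$.

\section{Problem statement and main theorem}\label{sec:problem}

Each of $p$ systems $\dot x_i=Ax_i+u_i$ has the output $y_i=Cx_i$ and
receives the signal $z_i=\sum_j\gamma_{ij}(y_j-y_i)$. The feedback law
$u_i=Lz_i$, with $L\in\Real^{n\times m}$, produces the array
\begin{equation}\label{eqn:array}
\dot x_i=Ax_i+LC\sum_{j=1}^{p}\gamma_{ij}(x_j-x_i)\,,\qquad
i=1,\ldots,p\,.
\end{equation}
A solution \emph{synchronizes to} $\bar x(\cdot)$ when
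$x_i(t)-\bar x(t)\to0$ for every $i$. The array \emph{synchronizes} when
each of its solutions synchronizes to some trajectory.

\begin{definition}
A pair $(C,A)$ is \emph{synchronizable with respect to} a set $\setS$ of
interconnections if one and the same $L$ makes \eqref{eqn:array}
synchronize for every $\Gamma\in\setS$.
\end{definition}

\begin{theorem}[Tuna \cite{tuna}]\label{thm:main}
Fix $\delta>0$. Synchronizability holds for every pair
\begin{itemize}
\item[(a)] in $\A_{\rm H}$, with respect to $\G_{\geq0}$;
\item[(b)] in $\A_{\rm N}\cap\setO_{\rm P}$, with respect to $\G_{>0}$;
\item[(c)] in $\A_{\rm J}\cap\setO_{\rm F}$, with respect to $\G_{>0}$;
\item[(d)] in $\setO_{\rm P}$, with respect to $\G_{\geq\delta}$.
\end{itemize}
It fails for some pair
\begin{itemize}
\item[(e)] in $\A_{\rm N}\cap\setO_{\rm F}$, with respect to $\G_{\geq0}$;
\item[(f)] in $\A_{\rm J}\cap\setO_{\rm P}$, with respect to $\G_{>0}$;
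\item[(g)] in $\setO_{\rm F}$, with respect to $\G_{>0}$;
\item[(h)] in $\setP$, with respect to $\G_{\geq\delta}$.
\end{itemize}
\end{theorem}

\section{Existence of synchronizing feedback}\label{sec:positive}

We begin with two propositions. The first is the standard decoupling
step, which removes the graph from the problem.

\begin{proposition}\label{prop:modes}
Let $\Gamma$ be connected, and let $A+\lambda LC$ be Hurwitz for each
nonzero eigenvalue $\lambda$ of $\Gamma$. Then every solution of
\eqref{eqn:array} synchronizes to
\begin{equation}\label{eqn:limit}
\bar x(t)=e^{At}\sum_{i=1}^{p}r_ix_i(0)\,,
\end{equation}
with $r$ as in Fact~\ref{fact:spectrum}.
\end{proposition}

\begin{proof}
In terms of $X=[x_1\ \cdots\ x_p]$, the array reads
$\dot X=AX+LCX\Gamma^{T}$. Since $\Gamma^{T}r=0$, we have $Xr=\bar x$.
The subspace $\W=\{w\in\Complex^p:\one^{T}w=0\}$ is invariant under
$\Gamma^{T}$ and complementary to $r$. By Fact~\ref{fact:spectrum}, the
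eigenvalues $\lambda_1,\ldots,\lambda_{p-1}$ of $\Gamma^{T}$ on $\W$ are
therefore the nonzero eigenvalues of $\Gamma$. Choose a basis of $\W$
that makes $\Gamma^{T}$ triangular, so that
$\Gamma^{T}w_k=\lambda_kw_k+\sum_{l<k}c_{kl}w_l$. The vectors
$\xi_k=Xw_k$ satisfy
\[
\dot\xi_k=(A+\lambda_kLC)\xi_k+\sum_{l<k}c_{kl}LC\xi_l\,.
\]
This system is block triangular with Hurwitz diagonal blocks, so
$Xw\to0$ for all $w\in\W$. Take $w=e_i-r$.
\end{proof}

The second proposition supplies the gain. Note that $Q$ need not be
invertible and that none of the inequalities between matrices is strict.

\begin{proposition}\label{prop:gain}
Let $(C,A)$ be detectable. Suppose that a real symmetric $Q\succeq0$ and
a number $\kappa\geq0$ satisfy
\begin{equation}\label{eqn:Q}
\ker Q\subset\ker C\,,\qquad A^{T}Q+QA\preceq\kappa\,C^{T}C\,.
\end{equation}
Then $QL=C^{T}$ has a real solution $L$. For any such $L$, the matrix
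$A+\lambda LC$ is Hurwitz whenever $\re\lambda<-\kappa/2$.
\end{proposition}

\begin{proof}
Taking orthogonal complements in $\ker Q\subset\ker C$ gives
$\range C^{T}\subset\range Q$, so $L$ exists. Suppose that
$(A+\lambda LC)v=sv$ with $v\neq0$ and $\re s\geq0$. Multiply on the
left by $2v^{H}Q$ and take real parts:
\begin{align*}
0\leq2(\re s)\,v^{H}Qv
&=v^{H}(A^{T}Q+QA)v+2(\re\lambda)|Cv|^2\\
&\leq(\kappa+2\re\lambda)|Cv|^2\,.
\end{align*}
Since $\kappa+2\re\lambda<0$, we get $Cv=0$. But then $Av=sv$, which
contradicts \eqref{eqn:detect}.
\end{proof}

\subsection{Hurwitz system matrix}

With $L=0$, each state $x_i(t)=e^{At}x_i(0)$ tends to zero whatever
$\Gamma$ is. This is Theorem~\ref{thm:main}(a).

\subsection{Neutrally stable system matrix}

Here we take for $Q$ the Euclidean form in a suitably scaled Jordan
basis. The next lemma gives Theorem~\ref{thm:main}(b).

\begin{lemma}\label{lem:b}
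Let $(C,A)\in\A_{\rm N}\cap\setO_{\rm P}$. There is a real $Q\succ0$
with $A^{T}Q+QA\preceq0$. With $L=Q^{-1}C^{T}$, the solutions of
\eqref{eqn:array} synchronize to \eqref{eqn:limit} for every
$\Gamma\in\G_{>0}$.
\end{lemma}

\begin{proof}
Choose an invertible complex $U$ such that $J=UAU^{-1}$ is block
diagonal with blocks $\mu I+|\re\mu|N$, where $\mu$ is an eigenvalue of
$A$ and $N$ is the nilpotent shift. For $\re\mu<0$, this is the Jordan
block after the $k$th vector of its chain is multiplied by
$|\re\mu|^k$. For $\re\mu=0$, the Jordan block is $1\times1$ and already
has this form. Since $|N\eta|\leq|\eta|$, each block satisfies
\[
\re\,\eta^{H}(\mu I+|\re\mu|N)\eta\leq(\re\mu+|\re\mu|)|\eta|^2=0\,.
\]
Let $Q$ be the entrywise real part of $U^{H}U$. It is symmetric, and for
real $x$,
\[
x^{T}Qx=|Ux|^2\,,\qquad x^{T}QAx=\re\,(Ux)^{H}J(Ux)\leq0\,.
\]
Thus $Q\succ0$ and \eqref{eqn:Q} holds with $\kappa=0$. By
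Proposition~\ref{prop:gain}, $A+\lambda LC$ is Hurwitz for all
$\re\lambda<0$. Fact~\ref{fact:spectrum} and
Proposition~\ref{prop:modes} finish the proof.
\end{proof}

\subsection{Critically unstable system matrix}

For Theorem~\ref{thm:main}(c) we keep the gain of \cite{tuna}.

\begin{lemma}\label{lem:c}
Let $(C,A)\in\A_{\rm J}\cap\setO_{\rm F}$ and $L=(C^{T}C)^{-1}C^{T}$.
The solutions of \eqref{eqn:array} synchronize to \eqref{eqn:limit} for
every $\Gamma\in\G_{>0}$.
\end{lemma}

\begin{proof}
The matrix $A+\lambda LC=A+\lambda I$ is Hurwitz for all $\re\lambda<0$.
Apply Fact~\ref{fact:spectrum} and Proposition~\ref{prop:modes}.
\end{proof}

\subsection{Arbitrary system matrix}

Now we take for $Q$ a Gramian over one unit of past time. The next lemma
gives Theorem~\ref{thm:main}(d).

\begin{lemma}\label{lem:d}
Let $(C,A)\in\setO_{\rm P}$, $\delta>0$, and
\[
Q=\delta\int_{-1}^{0}e^{A^{T}t}C^{T}Ce^{At}\,dt\,.
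\]
Then $QL=C^{T}$ has a real solution. With any such $L$, the solutions of
\eqref{eqn:array} synchronize to \eqref{eqn:limit} for every
$\Gamma\in\G_{\geq\delta}$.
\end{lemma}

\begin{proof}
We have $x^{T}Qx=\delta\int_{-1}^{0}|Ce^{At}x|^2dt$, so $Q\succeq0$, and
$Qx=0$ forces $Cx=0$. Integrating the derivative of the integrand of $Q$
gives
\[
A^{T}Q+QA=\delta\,C^{T}C-\delta\,e^{-A^{T}}C^{T}Ce^{-A}
\preceq\delta\,C^{T}C\,.
\]
Thus \eqref{eqn:Q} holds with $\kappa=\delta$. The nonzero eigenvalues
of $\Gamma$ satisfy $\re\lambda\leq-\delta<-\kappa/2$, so
Propositions~\ref{prop:gain} and~\ref{prop:modes} apply.
\end{proof}

\section{Nonexistence of synchronizing feedback}\label{sec:negative}

We return to the observer of the introduction, whose interconnection is
\[
\Gamma_\varepsilon=
\begin{bmatrix}-\varepsilon&\varepsilon\\0&0\end{bmatrix},
\qquad\varepsilon\geq0\,.
\]
We have $\Gamma_0\in\G_{\geq0}$ and $\Gamma_\delta\in\G_{\geq\delta}$,
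and $\Gamma_\varepsilon\in\G_{>0}$ for all $\varepsilon>0$. The
difference $e=x_1-x_2$ obeys $\dot e=(A-\varepsilon LC)e$, so this array
synchronizes only if $A-\varepsilon LC$ is Hurwitz.

\begin{lemma}\label{lem:negative}
Statements (e)--(h) of Theorem~\ref{thm:main} hold, and in each of them
every $L$ fails on some $\Gamma_\varepsilon$ in the set concerned.
\end{lemma}

\begin{proof}
(e) Take $C=1$, $A=0$, and $\varepsilon=0$. Then $A-\varepsilon LC=0$.

(f) Take the triple integrator with its position as output,
\[
C=\begin{bmatrix}1&0&0\end{bmatrix},\qquad
A=\begin{bmatrix}0&1&0\\0&0&1\\0&0&0\end{bmatrix}.
\]
Since $A$ is nilpotent and $C$, $CA$, $CA^2$ are the rows of the
identity, this pair lies in $\A_{\rm J}\cap\setO_{\rm P}$. For
$L=[\ell_1\ \ell_2\ \ell_3]^{T}$,
\[
\det(sI-A+\varepsilon LC)
=s^3+\varepsilon\ell_1s^2+\varepsilon\ell_2s+\varepsilon\ell_3\,.
\]
If all its roots have negative real part, this real cubic factors as
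$(s+a)(s^2+bs+c)$ with $a,b,c>0$. Comparing coefficients,
\[
0<\varepsilon\ell_3=ac<(a+b)(ab+c)=\varepsilon^2\ell_1\ell_2\,.
\]
So $0<\ell_3<\varepsilon\ell_1\ell_2$, which no fixed $L$ satisfies for
all $\varepsilon>0$.

(g) Take $C=A=1$. Then $A-\varepsilon LC=1-\varepsilon L$ is positive
for small $\varepsilon>0$.

(h) Take $C=A=0$ and $\varepsilon=\delta$. Then $A-\varepsilon LC=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. The example for (f) in
\cite{tuna} is the double integrator. The theorem does not require it,
but it too can be settled quickly, on a ring of fixed length. The
computation is a special case of the criterion in \cite{yu}.

\begin{lemma}\label{lem:double}
Let $C=[1\ \ 0]$ and
$A=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Every $L$
fails on some directed ring of four nodes with equal positive weights.
\end{lemma}

\begin{proof}
With weight $\varepsilon$ and indices modulo $4$, the array is
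$\dot x_k=Ax_k+\varepsilon LC(x_{k+1}-x_k)$. Let $\zeta^4=1$ with
$\zeta\neq1$, and put $\lambda=\varepsilon(\zeta-1)$. If
$(A+\lambda LC)v=sv$ with $v\neq0$ and $\re s\geq0$, then
$x_k=\zeta^ke^{st}v$ is a complex solution with $x_2-x_1\not\to0$. Its
real or imaginary part therefore fails to synchronize. For
$L=[\ell\ \ \rho]^{T}$, the eigenvalues of $A+\lambda LC$ are the roots
of $s^2=\lambda(\ell s+\rho)$.

If $\ell\leq0$ or $\rho\leq0$, take $\zeta=-1$ and $\varepsilon=1$. Then
$s^2+2\ell s+2\rho$ has a root with $\re s\geq0$. Otherwise take
$\zeta=\sqrt{-1}$ and $\varepsilon=\rho/(2\ell^2)$. The imaginary number
$s=\zeta\rho/\ell$ is a root, because
$\lambda(\ell s+\rho)=\varepsilon\rho(\zeta^2-1)=-\rho^2/\ell^2=s^2$.
\end{proof}

\section{Dual problem}\label{sec:dual}

Suppose instead that $\dot x_i=Ax_i+Bu_i$ and
$u_i=K\sum_j\gamma_{ij}(x_j-x_i)$, where $K$ is to be designed. This is
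\eqref{eqn:array} with $BK$ in place of $LC$, so
Proposition~\ref{prop:modes} and the test on $\Gamma_\varepsilon$ apply
to it. For $K=L^{T}$, the matrix $A+\lambda BK$ is the transpose of
$A^{T}+\lambda LB^{T}$ and has the same eigenvalues. All eight
statements of Theorem~\ref{thm:main} therefore hold for this array, with
the conditions placed on the pair $(B^{T},A^{T})$.

\section{Conclusion}

We have reproved all of Tuna's conditions for synchronizability by
elementary means. Once the array is decoupled into modes, the two main
existence statements share the design equation $QL=C^{T}$ and a single
stability argument. They differ only in the choice of $Q$, which comes
from a Jordan basis for neutrally stable systems and from a
finite-horizon Gramian under strong coupling. Every nonexistence
statement already holds for arrays of two systems.

\end{document}
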